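% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\loadbold
\magnification=\magstep1
\NoBlackBoxes
\pageheight{9.0truein}
\pagewidth{6.5truein}

\def\ZZ{{\Bbb Z}}
\def\kx{k^\times}
\def\qhat{\widehat{q}}
\def\bfr{{\boldsymbol r}}
\def\bfc{{\boldsymbol c}}
\def\rc{\bfr,\bfc}
\def\RC{{\boldsymbol R}{\boldsymbol C}}
\def\OqMn{{\Cal O}_q(M_n(k))}
\def\Ybar{\overline{Y}}
\def\Zbar{\overline{Z}}
\def\sgn{\operatorname{sgn}}
\def\fract{\operatorname{Fract}}
\def\spec{\operatorname{spec}}
\def\Hspec{H\text{-}\operatorname{spec}}

\topmatter

\title Winding-invariant primes in quantum matrices by Gaussian elimination \endtitle

\rightheadtext{Winding-invariant primes by elimination}

\abstract Goodearl and Lenagan proved that, for $q$ not a root of unity, the winding-invariant primes of $A=\OqMn$ correspond bijectively to pairs of winding-invariant primes in certain step-triangular algebras $R^+_{\bfr}$ and $R^-_{\bfc}$. We give a short proof of this theorem, over an arbitrary field. Given a prime $P$, we run Gaussian elimination on the matrix of generators over the division ring $\fract(A/P)$. The positions of the pivots determine $\bfr$ and $\bfc$, and the two echelon factors determine the pair of primes. The relations we need are obtained from the eigenvalues of conjugation by a pivot. No commutation or Laplace relations for quantum minors are used.
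\endabstract

\endtopmatter

\document

\head Introduction \endhead

This paper concerns a theorem of Goodearl and Lenagan \cite{8} on the algebra $A=\OqMn$ of quantum $n\times n$ matrices, where $k$ is any field and $q\in\kx$ is not a root of unity. The winding automorphisms of $A$ give an action of the torus $H=(\kx)^n\times(\kx)^n$, which rescales the rows and columns of the matrix $(X_{ij})$ of generators. To strictly increasing sequences $\bfr=(r_1,\dots,r_t)$ and $\bfc=(c_1,\dots,c_t)$ in $\{1,\dots,n\}$, Goodearl and Lenagan attach the algebras
$$\align
R^+_{\bfr} &= \bigl(A/\langle X_{ij}\mid j>t \text{ or } i<r_j\rangle\bigr)[Y_{r_11}^{-1},\dots,Y_{r_tt}^{-1}],\\
R^-_{\bfc} &= \bigl(A/\langle X_{ij}\mid i>t \text{ or } j<c_i\rangle\bigr)[Z_{1c_1}^{-1},\dots,Z_{tc_t}^{-1}],
\endalign$$
in which $Y_{ij}$ and $Z_{ij}$ denote the respective images of $X_{ij}$. Comultiplication followed by the natural maps is a homomorphism
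$$\beta_{\rc}: A\longrightarrow A\otimes A\longrightarrow R^+_{\bfr}\otimes R^-_{\bfc}.$$
They also define sets $\spec_{\rc}A$ of primes by conditions on quantum minors, which we recall in (2.1). Their main result is the following \cite{8, Corollary 1.10 and Theorem 3.5}.

\proclaim{Theorem} The sets $\spec_{\rc}A$ partition $\spec A$. For each $(\rc)$, the rule
$$(Q^+,Q^-)\longmapsto \beta_{\rc}^{-1}\bigl((Q^+\otimes R^-_{\bfc})+(R^+_{\bfr}\otimes Q^-)\bigr)$$
is a bijection from $(\Hspec R^+_{\bfr})\times(\Hspec R^-_{\bfc})$ onto the set of $H$-primes in $\spec_{\rc}A$.
\endproclaim

We prove this by constructing the inverse bijection. Let $x$ be the image of $(X_{ij})$ over $\fract(A/P)$, for a prime $P$. Gaussian elimination writes $x=ya^{-1}z$, with $y$ in column echelon form, $z$ in row echelon form, and $a$ the diagonal matrix of pivots. The pivots sit in positions $(r_l,c_l)$, and $Q^+$ and $Q^-$ are the ideals of relations satisfied by $y$ and by $z$.

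One observation makes this work. Conjugation by a pivot, corrected by a rescaling of its row and column, multiplies the terms removed by elimination by $q^{\pm2}$ and fixes the rest of the matrix. Since the defining relations of $A$ are polynomial, they survive when this factor is replaced by $0$. In Section 1 we use this to show that $y$ and $z$ are again quantum matrices, and the partition follows in Section 2. In Section 3 the same observation shows that, when $P$ is $H$-invariant, no unexpected relations link $y$ with $z$.

\definition{Algebraic background} We quote three standard facts, and prove everything else.
\roster
\item"(F1)" The algebras $A$ and $A\otimes A$ are iterated skew polynomial rings, hence noetherian, and $A$ is a bialgebra with $\Delta(X_{ij})=\sum_l X_{il}\otimes X_{lj}$. For $I=\{i_1<\dots<i_s\}$ and $J=\{j_1<\dots<j_s\}$, the quantum minor
$$[I\mid J]=\sum_{\sigma\in S_s}(-q)^{\ell(\sigma)}X_{i_{\sigma(1)}j_1}\cdots X_{i_{\sigma(s)}j_s}
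=\sum_{\sigma\in S_s}(-q)^{\ell(\sigma)}X_{i_1j_{\sigma(1)}}\cdots X_{i_sj_{\sigma(s)}}$$
satisfies $\Delta[I\mid J]=\sum_{|L|=s}[I\mid L]\otimes[L\mid J]$. See \cite{1}, \cite{14} and \cite{13, Equation 1.9}.
\item"(F2)" Every prime of $A$ is completely prime \cite{10, Theorem 3.2}. The same is then true in factor algebras of $A$ and their Ore localizations.
\item"(F3)" If a torus $H$ acts rationally on a noetherian algebra over an infinite field, every $H$-prime ideal is prime \cite{1, Proposition II.2.9}.
\endroster
Our field is infinite, because $q$ is not a root of unity. Thus, in $A$, $R^+_{\bfr}$ and $R^-_{\bfc}$, the set $\Hspec$ of $H$-primes is the set of $H$-invariant completely prime ideals.
\enddefinition

\definition{Earlier work} The proof in \cite{8}, which also uses (F1)--(F3), has three stages. The partition is obtained by a case analysis based on $q$-Laplace identities. Next, a localized factor algebra of $A$ is shown to be isomorphic to a subalgebra $B_{\rc}$ of $R^+_{\bfr}\otimes R^-_{\bfc}$, by establishing Ore conditions and checking a presentation against commutation relations for minors. Finally, the primes are split using the finiteness and strong rationality theorems for $H$-primes that originate in \cite{11}. We need none of these steps; in particular, we neither use nor reprove the isomorphism \cite{8, Theorem 2.11}. We do take from \cite{8} the algebra $B_{\rc}$, the computation that we repeat as Lemma 2.3, and the disjointness argument in Corollary 2.5. The link with LU-decompositions is pointed out there too.

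Gaussian elimination over division rings is classical (see \cite{7}), and the commutation relations in the Gauss decomposition of the generic quantum matrix are well known (see \cite{6}; compare \cite{12} for elimination at a corner entry). An analogous echelon factorization of real totally nonnegative matrices is studied in \cite{9}, and a Poisson analog of the theorem appears in \cite{2}. The change of variables in Lemma 3.2 is Cauchon's deleting derivations step, and the case $U=k$ of that lemma is essentially his embedding into a quantum torus \cite{4}. We prove the lemma directly, in the relative form required here. The $H$-primes of $A$ have been parametrized in other ways by Cauchon \cite{5}, Yakimov \cite{15} and Casteels \cite{3}; those results are not used.
\enddefinition

\definition{Some notation and conventions} Algebras, homomorphisms and tensor products are over $k$. We write $\qhat=q-q^{-1}$, and $\delta(i,j)$ for the Kronecker symbol. A matrix $x$ over an algebra is a {\it $q$-matrix\/} if
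$$\xalignat2
x_{ij}x_{lj}&=qx_{lj}x_{ij} &&(i<l) \tag{R1}\\
x_{ij}x_{im}&=qx_{im}x_{ij} &&(j<m) \tag{R2}\\
x_{ij}x_{lm}&=x_{lm}x_{ij} &&(i<l,\ j>m) \tag{R3}\\
x_{ij}x_{lm}-x_{lm}x_{ij}&=\qhat\, x_{im}x_{lj} &&(i<l,\ j<m). \tag{R4}
\endxalignat$$
The algebra $A$ is presented by the requirement that $(X_{ij})$ be an $n\times n$ $q$-matrix, and $(\alpha,\gamma)\in H$ acts by $X_{ij}\mapsto\alpha_i\gamma_jX_{ij}$. A $q$-matrix remains one after transposing, passing to a submatrix, adjoining zero rows or columns, applying a homomorphism to the entries, or multiplying a row or column by a scalar (possibly zero).

If $S$ is an initial segment of $\{1,\dots,n\}^2$ in the lexicographic order, a {\it $q$-matrix on $S$\/} is a family $(x_{ij})_{(i,j)\in S}$ satisfying those relations (R1)--(R4) which involve only positions in $S$.

Let $\RC$ be the set of pairs $(\rc)$ of strictly increasing sequences in $\{1,\dots,n\}$ with a common length $t\ge0$. For index sets of equal size, $\{i_1<\dots<i_s\}\ge\{i'_1<\dots<i'_s\}$ means that $i_p\ge i'_p$ for all $p$.
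\enddefinition

\head 1. Elimination in $q$-matrices \endhead

In this section we factor a $q$-matrix over a division algebra into echelon $q$-matrices, and find how the factors commute.

\proclaim{1.1\. Lemma} Let $x$ be a $q$-matrix in which $a=x_{rc}$ is a unit, and put $e_{ij}=x_{ic}a^{-1}x_{rj}$. Then $a$ commutes with $x_{ij}-e_{ij}$, and
$$ae_{ij}a^{-1}=q^{\sgn(i-r)+\sgn(j-c)}e_{ij}.$$
\endproclaim

\demo{Proof} By (R1) and (R2), conjugation by $a$ multiplies $x_{ic}$ by $q^{\sgn(i-r)}$ and $x_{rj}$ by $q^{\sgn(j-c)}$. This gives the displayed formula. If $i=r$ or $j=c$, then $x_{ij}-e_{ij}=0$. If the two signs are opposite, $a$ commutes with both $x_{ij}$ and $e_{ij}$. If both signs equal $\varepsilon=\pm1$, then (R3) and (R4) give
$$ax_{ij}a^{-1}-x_{ij}=\varepsilon\qhat\,x_{ic}x_{rj}a^{-1}=(q^{2\varepsilon}-1)e_{ij}=ae_{ij}a^{-1}-e_{ij}. \qed$$
\enddemo

\proclaim{1.2\. Lemma} If $w+\lambda e$ is a $q$-matrix on $S$ for three distinct scalars $\lambda$, then so is $w$.
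\endproclaim

\demo{Proof} Each relation, evaluated at $w+\lambda e$, is a polynomial of degree at most two in $\lambda$. It has three roots in $k$, so its coefficients vanish. \qed\enddemo

\proclaim{1.3\. Lemma} Let $x$ be an $n\times n$ $q$-matrix in which $a=x_{rc}$ is a unit and $x_{ic}=0$ for $i<r$. Then the following matrix $x'$ is a $q$-matrix:
$$x'_{ij}=\cases x_{ij} &\quad (j\le c)\\ x_{ij}-x_{ic}a^{-1}x_{rj} &\quad (j>c).\endcases$$
\endproclaim

\demo{Proof} Let $\Theta$ be the linear operation on matrices which conjugates every entry by $a$, then multiplies row $r$ by $q$ and column $c$ by $q^{-1}$. It takes $q$-matrices to $q$-matrices. Define $e$ as in Lemma 1.1. The entries of $x-e$ commute with $a$, and those in row $r$ or column $c$ are zero, so $\Theta$ fixes $x-e$. We have $e_{ij}=0$ for $i<r$. For $i\ge r$, Lemma 1.1 shows that $\Theta$ multiplies the entry $e_{ij}$ by $q^2$ if $j>c$, and by $1$ if $j\le c$. Hence
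$$\Theta^m(x)=x'+q^{2m}(x-x')\qquad(m\ge0),$$
and Lemma 1.2 applies. \qed\enddemo

\definition{1.4} Let $x$ be an $n\times n$ $q$-matrix over a division algebra. If $x\ne0$, its first nonzero row $r$ and first nonzero column $c$ meet in a nonzero entry. Otherwise there would be nonzero entries $x_{rj}$ and $x_{ic}$ with $j>c$ and $i>r$, and (R4) would give $0=\qhat\,x_{rj}x_{ic}$.

Put $x^{(1)}=x$. Given a nonzero $q$-matrix $x^{(l)}$, with first nonzero row $r_l$ and first nonzero column $c_l$, define
$$a_l=x^{(l)}_{r_lc_l},\qquad y_{il}=x^{(l)}_{ic_l},\qquad z_{lj}=x^{(l)}_{r_lj},\qquad x^{(l+1)}_{ij}=x^{(l)}_{ij}-y_{il}a_l^{-1}z_{lj}. \tag1$$
Then $x^{(l+1)}$ is a $q$-matrix, since it arises from $x^{(l)}$ by applying Lemma 1.3 at $(r_l,c_l)$ and multiplying column $c_l$ by zero. Its rows $1,\dots,r_l$ and columns $1,\dots,c_l$ vanish. So the process stops with some $x^{(t+1)}=0$ and produces a pair $(\rc)\in\RC$, which we call the {\it type\/} of $x$. We obtain
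$$x_{ij}=\sum_{l=1}^t y_{il}a_l^{-1}z_{lj}, \tag2$$
where $y_{il}=0$ for $i<r_l$ and $z_{lj}=0$ for $j<c_l$, while $y_{r_ll}=a_l=z_{lc_l}$.

For $i>r_l$ and $j>c_l$, relations (R1)--(R3) in $x^{(l)}$ give
$$y_{il}a_l^{-1}z_{lj}=qa_l^{-1}y_{il}z_{lj}=qa_l^{-1}z_{lj}y_{il}=z_{lj}a_l^{-1}y_{il}. \tag3$$
The two outer terms also agree for all other $i,j$, since then $y_{il}$ or $z_{lj}$ is $0$ or $a_l$. Therefore transposing $x$ transposes every $x^{(l)}$. It interchanges $\bfr$ with $\bfc$, and the columns of $y$ with the rows of $z$.
\enddefinition

\proclaim{1.5\. Proposition} Keep the notation of {\rm(1.4)}, and put $u_{mj}=a_m^{-1}z_{mj}$.

{\rm(a)} The $n\times t$ matrix $y$ and the $t\times n$ matrix $z$ are $q$-matrices.

{\rm(b)} $y_{il}u_{mj}=q^{\delta(l,m)-\delta(j,c_l)}u_{mj}y_{il}$ for all $i,j,l,m$. In particular, every $y_{il}a_l^{-1}$ commutes with every $u_{mj}$.
\endproclaim

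\demo{Proof} (a) For $m\le t+1$, form $v^{(m)}$ from $x^{(m)}$ by inserting column $l$ of $y$ into the zero column $c_l$, for each $l<m$. Then $v^{(1)}=x$, and the operation of Lemma 1.3 at $(r_m,c_m)$ turns $v^{(m)}$ into $v^{(m+1)}$. So every $v^{(m)}$ is a $q$-matrix, and hence so is the submatrix $y$ of $v^{(t+1)}$. Transposing gives the claim for $z$.

(b) We may assume $j\ge c_m$, as otherwise $u_{mj}=0$. Suppose first that $l<m$, so that $c_l<j$. In $v^{(m)}$, the element $y_{il}$ has position $(i,c_l)$ and $z_{mj}$ has position $(r_m,j)$. All entries above $z_{mj}$ vanish, so (R2)--(R4) give
$$y_{il}z_{mj}=q^{\delta(i,r_m)}z_{mj}y_{il}.$$
The scalar is the same for $z_{mj}$ as for $a_m=z_{mc_m}$. Thus $y_{il}$ commutes with $u_{mj}$, as required.

If $l>m$, the transpose of the last display is $z_{mj}y_{il}=q^{\delta(j,c_l)}y_{il}z_{mj}$. In particular $y_{il}$ commutes with $a_m$, and the formula follows.

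Finally, let $l=m$. The formula is trivial if $j=c_l$ or $i<r_l$. For $j>c_l$, it is (R2) when $i=r_l$, and it is contained in (1.4)(3) when $i>r_l$.

The last assertion holds because $a_l=y_{r_ll}$ and the scalar does not depend on $i$. \qed\enddemo

\head 2. A partition of $\spec A$ \endhead

We now apply elimination modulo a prime $P$. This factors the quotient map $A\to A/P$ through $\beta_{\rc}$, and the partition is an immediate consequence.

\definition{2.1} Let $(\rc)\in\RC$ have length $t$. Following \cite{8}, let $K_{\rc}$ be the ideal generated by all quantum minors of size greater than $t$, together with the minors $[I\mid J]$ of size $s\le t$ for which $I\not\ge\{r_1,\dots,r_s\}$ or $J\not\ge\{c_1,\dots,c_s\}$. Put $d_s=[r_1\cdots r_s\mid c_1\cdots c_s]$, with $d_0=1$, and
$$\spec_{\rc}A=\{P\in\spec A\mid K_{\rc}\subseteq P\text{ and }d_1,\dots,d_t\notin P\}.$$
By (F2), the last condition is equivalent to the one in \cite{8}, that $P$ contain no product of the $d_s$.
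\enddefinition

\definition{2.2} When $(\rc)$ is understood, we write $R^+$, $R^-$, $\beta$ for $R^+_{\bfr}$, $R^-_{\bfc}$, $\beta_{\rc}$. The defining relations and the patterns of zeros give
$$Y_{r_ss}Y_{il}=q^{\delta(l,s)-\delta(i,r_s)}Y_{il}Y_{r_ss},\qquad
Z_{sc_s}Z_{lj}=q^{\delta(l,s)-\delta(j,c_s)}Z_{lj}Z_{sc_s}. \tag1$$
So the elements inverted in $R^+$ are normal and commute with each other, and likewise in $R^-$. For $\mu\in\ZZ^t$, put $Y^\mu=\prod_sY_{r_ss}^{\mu_s}$ and $Z^\mu=\prod_sZ_{sc_s}^{\mu_s}$. If $f\in R^+$ and all $\mu_s$ are large, then $Y^\mu f$ and $fY^\mu$ are polynomials in the $Y_{il}$; we refer to this as {\it clearing denominators}.

Grade $R^+$ and $R^-$ by $\ZZ^t$, giving $Y_{il}$ and $Z_{lj}$ the $l$-th standard basis vector $\epsilon_l$ as degree. Denote the homogeneous components by $R^\pm(\mu)$. By (1), the algebra $R^+(0)$ is generated by the $Y_{il}Y_{r_ll}^{-1}$, and $R^-(0)$ by the $Z_{lc_l}^{-1}Z_{lj}$. Since $\beta(X_{ij})=\sum_{l\le t}Y_{il}\otimes Z_{lj}$, the image of $\beta$ lies in the subalgebra
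$$B=B_{\rc}=\bigoplus_{\mu\in\ZZ^t}R^+(\mu)\otimes R^-(\mu).$$
\enddefinition

\proclaim{2.3\. Lemma} $\beta(K_{\rc})=0$, and each $\beta(d_s)$ is a unit of $B$.
\endproclaim

\demo{Proof} Let $I=\{i_1<\dots<i_s\}$ and $L=\{l_1<\dots<l_s\}$. A term $Y_{i_{\sigma(1)}l_1}\cdots Y_{i_{\sigma(s)}l_s}$ of the image of $[I\mid L]$ in $R^+$ vanishes unless $l_s\le t$ and $i_{\sigma(p)}\ge r_{l_p}\ge r_p$ for all $p$. These conditions force $s\le t$ and $I\ge\{r_1,\dots,r_s\}$. When $I=\{r_1,\dots,r_s\}$, summing the inequalities shows that they force $L=\{1,\dots,s\}$ and $\sigma=\operatorname{id}$. The transposed statements hold in $R^-$. The formula for $\Delta[I\mid J]$ now shows that $\beta$ kills the generators of $K_{\rc}$, and that $\beta(d_s)=Y^\mu\otimes Z^\mu$ with $\mu=\epsilon_1+\dots+\epsilon_s$. \qed\enddemo

\definition{2.4} Let $P\in\spec A$. By (F1) and (F2), $D=\fract(A/P)$ is a division algebra. Apply (1.4) to the image $x$ of $(X_{ij})$ over $D$, and call the type $(\rc)$ of $x$ the {\it type of $P$}. By Proposition 1.5(a), there are homomorphisms
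$$\phi^+:R^+\to D,\quad Y_{il}\mapsto y_{il},\qquad\qquad \phi^-:R^-\to D,\quad Z_{lj}\mapsto z_{lj}.$$
In particular, the pivots $a_l$ commute with each other. Put $a^\mu=\phi^+(Y^\mu)=\phi^-(Z^\mu)$, and define a linear map $\psi:B\to D$ by
$$\psi(f\otimes g)=\phi^+(f)\,a^{-\mu}\,\phi^-(g)\qquad\bigl(f\in R^+(\mu),\ g\in R^-(\mu)\bigr).$$
\enddefinition

\proclaim{Proposition} The map $\psi$ is a homomorphism, and $P=\ker(\psi\beta)$.
\endproclaim

\demo{Proof} By Proposition 1.5(b), $\phi^+(R^+(0))$ centralizes $\phi^-(R^-(0))$. If $f,g$ have degree $\mu$ and $f',g'$ have degree $\nu$, then $a^{-\mu}\phi^-(g)$ therefore commutes with $\phi^+(f')a^{-\nu}$. Hence
$$\psi(f\otimes g)\,\psi(f'\otimes g')=\phi^+(f)\phi^+(f')\,a^{-\nu}a^{-\mu}\,\phi^-(g)\phi^-(g')=\psi(ff'\otimes gg').$$
Equation (1.4)(2) says that $\psi\beta(X_{ij})=x_{ij}$, so $\psi\beta$ is the natural map $A\to D$. \qed\enddemo

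\proclaim{2.5\. Corollary} The set $\spec_{\rc}A$ consists exactly of the primes of type $(\rc)$. Thus
$$\spec A=\bigsqcup_{(\rc)\in\RC}\spec_{\rc}A.$$
\endproclaim

\demo{Proof} A prime $P$ of type $(\rc)$ lies in $\spec_{\rc}A$, by Lemma 2.3 and Proposition 2.4. Suppose it also lies in $\spec_{\bfr',\bfc'}A$, where the sequences have length $t'$. Then $d_t\notin K_{\bfr',\bfc'}$, so $t\le t'$, and $r_l\ge r'_l$ and $c_l\ge c'_l$ for $l\le t$. Exchanging the two pairs gives the opposite inequalities. \qed\enddemo

\definition{2.6\. Remark} In \cite{8, Corollary 1.10}, the completely prime ideals are partitioned under the weaker assumption $q\ne\pm1$. This is not needed for the theorem, but our argument covers it, and only Lemma 1.3 requires attention. There, the entries of $x-x'$ in the columns $j>c$ are $x_{ic}u_j$, where $u_j=a^{-1}x_{rj}$. We have $x_{ic}u_j=qu_jx_{ic}$ and $u_ju_m=qu_mu_j$ for $c<j<m$, and these relations together with (R1) show that $x-x'$ is a $q$-matrix. The polynomials in the proof of Lemma 1.2 then have degree at most one, and the two roots $1$ and $q^2$ suffice.
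\enddefinition

\head 3. Tensor product decompositions of $H$-primes \endhead

It remains to show that, for an $H$-prime $P$, the kernel of $\psi$ is determined by the kernels of $\phi^+$ and $\phi^-$, and that every pair of $H$-primes occurs. Both facts come from one lemma.

\definition{3.1} Let $H$ act by automorphisms on a division algebra $D$, and let $U$ be an $H$-stable subalgebra of $D$. Let $h_{ij}=(\alpha,\gamma)\in H$ be the element with $\alpha_i=\gamma_j=q^{-1}$ and all other coordinates $1$. Define $D_{ij}$ to be the subspace of those $d\in D$ such that
$$(\alpha,\gamma).d=\alpha_i\gamma_jd\quad\text{for all }(\alpha,\gamma)\in H,\qquad du=h_{ij}(u)d\quad\text{for all }u\in U.$$
Since $h_{ic}h_{rc}^{-1}h_{rj}=h_{ij}$, we have
$$D_{ic}\,b^{-1}D_{rj}\subseteq D_{ij}\qquad(0\ne b\in D_{rc}). \tag1$$
\enddefinition

\proclaim{3.2\. Lemma} Let $w$ be a $q$-matrix on $S$ with $w_{ij}\in D_{ij}$ for all $(i,j)\in S$. The division subalgebra generated by the entries of $w$ contains nonzero $H$-eigenvectors $b_1,\dots,b_N$, commuting up to nonzero scalars, such that:

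{\rm(a)} The entries of $w$ lie in the algebra $T$ generated by $b_1^{\pm1},\dots,b_N^{\pm1}$.

{\rm(b)} The sum of the subspaces $b_N^{\nu_N}\cdots b_1^{\nu_1}U$, for $\nu\in\ZZ^N$, is direct.

\noindent Consequently, $T$ is a quantum torus, and multiplication $T\otimes U\to D$ is injective.
\endproclaim

\demo{Proof} We use induction on $|S|$, taking $N=0$ when $S$ is empty. Let $(r,c)$ be the last element of $S$, and put $b=w_{rc}$ and $S'=S\setminus\{(r,c)\}$. If $b=0$, apply the induction hypothesis to $w|_{S'}$. Otherwise, for $(i,j)\in S'$ put
$$e_{ij}=\cases w_{ic}b^{-1}w_{rj}&\quad(i<r,\ j<c)\\ 0&\quad\text{(otherwise),}\endcases \qquad\qquad w'_{ij}=w_{ij}-e_{ij}.$$
By (3.1)(1), both $e_{ij}$ and $w'_{ij}$ lie in $D_{ij}$.

Consider the automorphism $\theta(d)=h_{rc}^{-1}(bdb^{-1})$ of $D$. Since $b\in D_{rc}$, it fixes $U$ pointwise, and $\theta(b)=q^2b$. We claim that
$$\theta(w'_{ij})=w'_{ij},\qquad\theta(e_{ij})=q^{-2}e_{ij}\qquad\bigl((i,j)\in S'\bigr).$$
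If $i=r$ or $j=c$, then $h_{rc}$ and conjugation by $b$ both multiply $w'_{ij}=w_{ij}$ by $q^{-1}$. In the other cases $i<r$, and $h_{rc}$ fixes $D_{ij}$. The claim then follows from (R3) if $j>c$, and from Lemma 1.1, applied to rows $i,r$ and columns $j,c$, if $j<c$.

Thus $w'+q^{-2m}e=\theta^m(w|_{S'})$ is a $q$-matrix on $S'$ for all $m$. By Lemma 1.2, so is $w'$. Let $b_1,\dots,b_{N-1}$ be the elements provided for $w'$ by induction, and put $b_N=b$. For $p<N$, the element $b_p$ lies in the division algebra generated by the entries of $w'$, so $\theta$ fixes it. This means that $bb_pb^{-1}=h_{rc}(b_p)\in\kx b_p$.

Part (a) holds because each nonzero $e_{ij}$ equals $w'_{ic}b^{-1}w'_{rj}$. For (b), note that $\theta$ acts on $b_N^{\nu_N}\cdots b_1^{\nu_1}U$ as the scalar $q^{2\nu_N}$. Distinct values of $\nu_N$ give distinct eigenvalues, and for fixed $\nu_N$ the sum is direct by induction.

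Finally, the monomials $b_N^{\nu_N}\cdots b_1^{\nu_1}$ span $T$, so the last assertion follows from (b). \qed\enddemo

\proclaim{3.3\. Corollary} If $Q^\pm\in\Hspec R^\pm$, then $C=(R^+/Q^+)\otimes(R^-/Q^-)$ is a noetherian domain.
\endproclaim

\demo{Proof} The algebra $C$ is noetherian, being a localization of a factor of $A\otimes A$. Apply Lemma 3.2 with $D=\fract(R^+/Q^+)$ and $U=k$, taking for $w$ the image of $(Y_{ij})$. It gives a quantum torus $T\subseteq D$ containing the entries of $w$. The algebra $T\otimes(R^-/Q^-)$ is an iterated skew-Laurent extension of the domain $R^-/Q^-$, so it is a domain. Given nonzero $f,g\in C$, clear denominators on the left of $f$ and on the right of $g$. The resulting nonzero elements lie in this domain, so $fg\ne0$. \qed\enddemo

\proclaim{3.4\. Proposition} Let $P$ be an $H$-prime of $A$ of type $(\rc)$, and let $\phi^\pm$ be as in {\rm(2.4)}. Then the ideals $Q^\pm=\ker\phi^\pm$ are $H$-primes, and $P=\beta^{-1}(Q)$, where $Q=(Q^+\otimes R^-)+(R^+\otimes Q^-)$.
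\endproclaim

\demo{Proof} The action of $H$ extends to $D=\fract(A/P)$. By (1.4)(1) and induction on $l$, an element $h=(\alpha,\gamma)$ multiplies $x^{(l)}_{ij}$ by $\alpha_i\gamma_j$. Hence
$$h(y_{il})=\alpha_i\gamma_{c_l}y_{il},\qquad h(z_{lj})=\alpha_{r_l}\gamma_jz_{lj},\qquad h(u_{mj})=\gamma_j\gamma_{c_m}^{-1}u_{mj}. \tag1$$
Choose $h'=(\alpha,\gamma')\in H$ with $\gamma'_{c_l}=\gamma_l$ for $l\le t$. Then $\phi^+h=h'\phi^+$, so the completely prime ideal $Q^+$ is $H$-invariant. The same argument applies to $Q^-$.

The algebra $U=\phi^-(R^-(0))$ is generated by the $u_{mj}$, and so is $H$-stable. By (1), Proposition 1.5(b) can be written as
$$y_{il}u_{mj}=h_{ic_l}(u_{mj})\,y_{il}.$$
Thus $y_{il}\in D_{ic_l}$ in the notation of (3.1). So Lemma 3.2 applies to the $n\times n$ $q$-matrix having $y_{il}$ in position $(i,c_l)$ and zeros elsewhere. After clearing denominators on the left, it shows that
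$$\text{multiplication }\ \phi^+(R^+)\otimes U\longrightarrow D\ \text{ is injective.} \tag2$$

Define a linear bijection $\rho$ of $R^+\otimes R^-$ by $\rho(f\otimes g)=f\otimes Z^{-\mu}g$ for $f\in R^+(\mu)$ and $g\in R^-$. As $k$ is infinite, the $H$-invariant ideal $Q^+$ is homogeneous, and therefore $\rho(Q)=Q$. For $\xi\in B$, the tensor $(\phi^+\otimes\phi^-)\rho(\xi)$ lies in $\phi^+(R^+)\otimes U$, and multiplication sends it to $\psi(\xi)$. By (2),
$$\psi(\xi)=0\iff\rho(\xi)\in\ker(\phi^+\otimes\phi^-)=Q\iff\xi\in Q.$$
Proposition 2.4 now gives $P=\beta^{-1}(Q)$. \qed\enddemo

\proclaim{3.5\. Theorem} {\rm(Goodearl--Lenagan)} For each $(\rc)\in\RC$, the rule
$$(Q^+,Q^-)\longmapsto\beta_{\rc}^{-1}\bigl((Q^+\otimes R^-_{\bfc})+(R^+_{\bfr}\otimes Q^-)\bigr)$$
defines a bijection
$$(\Hspec R^+_{\bfr})\times(\Hspec R^-_{\bfc})\longrightarrow(\Hspec A)\cap(\spec_{\rc}A).$$
Its inverse sends $P$ to $(\ker\phi^+,\ker\phi^-)$.
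\endproclaim

\demo{Proof} Let $Q^\pm\in\Hspec R^\pm$, and use bars for cosets modulo these ideals. The ideal $P$ assigned to this pair is the kernel of the map from $A$ to the domain $C$ of Corollary 3.3, so it is completely prime. It is $H$-invariant, since
$$\beta\circ(\alpha,\gamma)=\bigl((\alpha,1)\otimes(1,\gamma)\bigr)\circ\beta\qquad\text{for }(\alpha,\gamma)\in H.$$

Regard $\fract(A/P)$ as a subalgebra of $\fract C$, and carry out the elimination (1.4) there. We claim that
$$x^{(l)}_{ij}=\sum_{m=l}^t\Ybar_{im}\otimes\Zbar_{mj}\qquad(1\le l\le t+1).$$
This is clear for $l=1$. If it holds for some $l\le t$, then $x^{(l)}_{ij}=0$ when $i<r_l$ or $j<c_l$, and the entry in position $(r_l,c_l)$ is a unit. That entry is therefore the next pivot, and
$$a_l=\Ybar_{r_ll}\otimes\Zbar_{lc_l},\qquad y_{il}=\Ybar_{il}\otimes\Zbar_{lc_l},\qquad z_{lj}=\Ybar_{r_ll}\otimes\Zbar_{lj}.$$
Hence $y_{il}a_l^{-1}z_{lj}=\Ybar_{il}\otimes\Zbar_{lj}$, which proves the claim for $l+1$.

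It follows that $P$ has type $(\rc)$, so $P\in\spec_{\rc}A$ by Corollary 2.5. The formulas for $y$ and $z$ also show that
$$\phi^+(f)=\overline{f}\otimes\Zbar^{\mu},\qquad\phi^-(g)=\Ybar^{\mu}\otimes\overline{g}\qquad\bigl(f\in R^+(\mu),\ g\in R^-(\mu)\bigr).$$
Since the $Q^\pm$ are homogeneous and $\Ybar^\mu$, $\Zbar^\mu$ are nonzero, we get $\ker\phi^\pm=Q^\pm$. Thus the map is well defined and injective. It is surjective by Corollary 2.5 and Proposition 3.4. \qed\enddemo

Together, Corollary 2.5 and Theorem 3.5 are the theorem stated in the introduction.

\head 4. Illustration: ${\Cal O}_q(M_2(k))$ \endhead

\definition{4.1} Let $n=2$, and let $P$ be an $H$-prime not containing $X_{11}$. The first pivot is $a_1=x_{11}$, and the only possibly nonzero entry of $x^{(2)}$ is
$$d=x_{22}-x_{21}x_{11}^{-1}x_{12}=x_{11}^{-1}(x_{11}x_{22}-qx_{12}x_{21}).$$
If $P$ does not contain the quantum determinant, then $\bfr=\bfc=(1,2)$ and
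$$y=\pmatrix x_{11}&0\\ x_{21}&d\endpmatrix,\qquad z=\pmatrix x_{11}&x_{12}\\ 0&d\endpmatrix.$$
If it does, then $\bfr=\bfc=(1)$, and $y$ and $z$ are the first column and first row of $x$. In both cases the $H$-eigenspaces of $R^\pm$ are spanned by single monomials. So $Q^+$ is $\langle Y_{21}\rangle$ or $0$ according as $X_{21}$ lies in $P$ or not, and $Q^-$ is determined in the same way by $X_{12}$. For each of the sequences $\varnothing$ and $(2)$, the only $H$-prime of $R^\pm$ is zero. Counting by $t=0,1,2$ gives $1+(2+1)^2+2^2=14$ winding-invariant primes, in agreement with \cite{8, (4.1)}.
\enddefinition

\Refs
\widestnumber\no{15}

\ref\no 1 \by K. A. Brown and K. R. Goodearl \book Lectures on Algebraic Quantum Groups \publ Birkh\"auser \publaddr Basel \yr 2002 \endref

\ref\no 2 \by K. A. Brown, K. R. Goodearl, and M. Yakimov \paper Poisson structures on affine spaces and flag varieties. I. Matrix affine Poisson space \jour Adv. Math. \vol 206 \yr 2006 \pages 567--629 \endref

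\ref\no 3 \by K. Casteels \paper Quantum matrices by paths \jour Algebra Number Theory \vol 8 \yr 2014 \pages 1857--1912 \endref

\ref\no 4 \by G. Cauchon \paper Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques \jour J. Algebra \vol 260 \yr 2003 \pages 476--518 \endref

\ref\no 5 \by G. Cauchon \paper Spectre premier de $O_q(M_n(k))$: image canonique et s\'eparation normale \jour J. Algebra \vol 260 \yr 2003 \pages 519--569 \endref

\ref\no 6 \by E. V. Damaskinsky, P. P. Kulish, and M. A. Sokolov \paper Gauss decomposition for quantum groups and supergroups \paperinfo arXiv:q-alg/9505001 \endref

\ref\no 7 \by I. Gelfand and V. Retakh \paper Quasideterminants, I \paperinfo arXiv:q-alg/9705026 \endref

\ref\no 8 \by K. R. Goodearl and T. H. Lenagan \paper Prime ideals invariant under winding automorphisms in quantum matrices \jour Internat. J. Math. \vol 13 \yr 2002 \pages 497--532 \finalinfo arXiv:math/0110072 \endref

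\ref\no 9 \by K. R. Goodearl and T. H. Lenagan \paper LU decomposition of totally nonnegative matrices \jour Linear Algebra Appl. \vol 436 \yr 2012 \pages 2554--2566 \endref

\ref\no 10 \by K. R. Goodearl and E. S. Letzter \paper Prime factor algebras of the coordinate ring of quantum matrices \jour Proc. Amer. Math. Soc. \vol 121 \yr 1994 \pages 1017--1025 \endref

\ref\no 11 \by K. R. Goodearl and E. S. Letzter \paper The Dixmier-Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras \jour Trans. Amer. Math. Soc. \vol 352 \yr 2000 \pages 1381--1403 \endref

\ref\no 12 \by T. H. Lenagan and L. Rigal \paper The maximal order property for quantum determinantal rings \paperinfo arXiv:math/0208163 \endref

\ref\no 13 \by M. Noumi, H. Yamada, and K. Mimachi \paper Finite-dimensional representations of the quantum group $GL_q(n;{\Bbb C})$ and the zonal spherical functions on $U_q(n-1)\backslash U_q(n)$ \jour Japan. J. Math. \vol 19 \yr 1993 \pages 31--80 \endref

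\ref\no 14 \by B. Parshall and J.-P. Wang \paper Quantum linear groups \jour Mem. Amer. Math. Soc. \vol 89 \issue 439 \yr 1991 \endref

\ref\no 15 \by M. Yakimov \paper Invariant prime ideals in quantizations of nilpotent Lie algebras \jour Proc. London Math. Soc. (3) \vol 101 \yr 2010 \pages 454--476 \endref

\endRefs

\enddocument
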